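\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sP}{\mathscr{P}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Entire graphs with capillary boundary]{Mean curvature flow of entire graphs with capillary boundary}
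\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of Ecker and Huisken for entire graphs to the mean curvature flow with prescribed contact angle, in every dimension and for every angle in $(0,\pi)$. First, over a half-space, or any domain of bounded geometry, every continuous initial function evolves smoothly for all time, whatever its growth. Second, over a half-space, asymptotically conical graphs become self-similar, and ancient solutions with one-sided linear growth are flat. These results come from a local gradient estimate up to the boundary, with optimal dependence on the height. We prove it by the maximum principle, after correcting the capillary area element by an infinitesimal rotation. The estimate also holds for the higher order mean curvatures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$ be a domain with smooth boundary and inner unit normal $N$, and let $\theta:\p\Om\to(0,\pi)$ be smooth. The model case is the half-space $\R^n_+=\{x_1>0\}$ with $\theta$ constant. We consider graphs $\Sigma_t=\{(x,u(x,t)):x\in\overline\Om\}$ which move by mean curvature,
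\begin{equation}\label{eq:MCF}
u_t=W\,{\rm div}\Big(\frac{Du}{W}\Big)\quad\text{in }\Om,\qquad W=\sqrt{1+|Du|^2},
\end{equation}
and meet the wall $\p\Om\times\R$ at the angle $\theta$,
\begin{equation}\label{eq:BC}
\ip{Du}{N}=-W\cos\theta\quad\text{on }\p\Om.
\end{equation}
A \emph{solution with initial value $u_0$} is a function $u\in C^\infty(\overline\Om\times(0,\infty))\cap C(\overline\Om\times[0,\infty))$ which satisfies \eqref{eq:MCF} and \eqref{eq:BC} for $t>0$, and $u(\cdot,0)=u_0$. Our goal is to solve this problem with no assumption on $u_0$ at infinity. We begin with what is known.

For $\Om=\R^n$, Ecker-Huisken \cite{EH89} proved that Lipschitz graphs exist for all time, and that they become self-similar when they are asymptotically conical in a suitable sense. In \cite{EH91} they showed that every locally Lipschitz entire graph has a smooth evolution for all time. No growth condition is needed, in contrast with the heat equation. The reason is an interior gradient estimate, a parabolic relative of the estimate of Bombieri-De Giorgi-Miranda \cite{BDGM69}. Its optimal form was found by Colding-Minicozzi \cite{CM04}.

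With the boundary condition \eqref{eq:BC}, the theory has been developed mainly on bounded domains. Huisken \cite{Hu89} treated $\theta=\frac\pi2$, Altschuler-Wu \cite{AW94} treated convex planar domains, and Guan \cite{Gu96} proved long time existence in all dimensions for smooth data. See Gao-Ma-Wang-Weng \cite{GMWW21} for the large time behavior when $\theta$ is close to $\frac\pi2$, and Andrews-Clutterbuck \cite{AC09} for continuous data when $\theta=\frac\pi2$. The gradient estimates in these works are global in space. On a half-space, Hamamuki \cite{Ha14} studied self-similar asymptotics of viscosity solutions with prescribed normal derivative.

Local boundary estimates are available for the stationary problem. Simon-Spruck \cite{SS76} obtained them by integral methods. Recently Wang-Wei-Zhang \cite{WWZ25} proved scale invariant estimates on $\R^n_+$ by the maximum principle. They deduced that capillary minimal graphs of linear growth are flat, under a restriction on $\theta$ in high dimensions. Wang-Wei-Xia-Zhang \cite{WWXZ26} removed the restriction by an integral argument, which regards the problem as an anisotropic free boundary problem; see also \cite{ELZ26}. That argument is elliptic, and \eqref{eq:MCF} is not the natural flow of the anisotropic integrand involved, whose normal velocity carries an extra factor depending on the normal.

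This leaves the question whether the theorem of \cite{EH91} survives a contact angle condition. On $\R^n_+$ with $\theta=\frac\pi2$ it does, by reflection. For $n\ge2$ and other angles the question has, to our knowledge, been open even on the half-space. We answer it for all angles, and for all $(\Om,\theta)$ of \emph{bounded geometry} (Definition \ref{Def:geometry}). This class contains all bounded smooth domains, as well as half-spaces, slabs and cylinders over bounded smooth domains with constant angle.

\begin{theorem}[Long time existence]\label{Thm:existence}
Let $n\geq1$ and let $(\Om,\theta)$ have bounded geometry. For every $u_0\in C(\overline\Om)$ there is a solution with initial value $u_0$.
\end{theorem}

\begin{theorem}[Self-similar asymptotics]\label{Thm:expander}
Let $\Om=\R^n_+$ and let $\theta\in(0,\pi)$ be constant. Let $u_0$ be continuous, and suppose that $R^{-1}u_0(Rx)$ converges locally uniformly on $\overline{\R^n_+}$, as $R\to\infty$, to a Lipschitz function $k$.
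\begin{enumerate}
\item[($i$)] There is exactly one solution $U$ with initial value $k$, and $U(x,t)=\sqrt t\,U(x/\sqrt t,1)$.
\item[($ii$)] Every solution $u$ with initial value $u_0$ satisfies
\[
t^{-\frac12}u(\sqrt t\,x,t)\to U(x,1)\quad\text{in }C^\infty_{\rm loc}(\overline{\R^n_+})\text{ as }t\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Liouville-type theorem]\label{Thm:Liouville}
Let $\theta\in(0,\pi)$ be constant, and let $u$ be a smooth solution of \eqref{eq:MCF}, \eqref{eq:BC} on $\overline{\R^n_+}\times(-\infty,0]$. If $u$ or $-u$ is bounded from above by $C_0(1+|x|+\sqrt{|t|})$ for some $C_0>0$, then $u$ is an affine function of $x$, independent of $t$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Theorem \ref{Thm:existence} requires no convexity of $\Om$, no compatibility between $u_0$ and $\theta$, and no smallness of $|\cos\theta|$. It makes no claim of uniqueness.
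\item In Theorem \ref{Thm:expander} only the limit cone is assumed Lipschitz, and it need not satisfy \eqref{eq:BC}.
\item For functions independent of $t$, Theorem \ref{Thm:Liouville} is the result of \cite{WWZ25,WWXZ26} on capillary minimal graphs.
\end{itemize}
\end{remark}

All three theorems rest on the following estimate. For $x_0\in\overline\Om$ we write
\[
Q_r(x_0,t_0)=\big(\overline\Om\cap\overline{B_r(x_0)}\big)\times[t_0-r^2,t_0].
\]
The scale $r_0$ and the bound $b<1$ for $|\cos\theta|$ are those of Definition \ref{Def:geometry}. On a half-space with constant angle, $r_0$ is arbitrary.

\begin{theorem}[Local gradient estimate]\label{Thm:gradient}
Let $(\Om,\theta)$ have bounded geometry, let $r\le r_0$, and let $u$ be a smooth solution of \eqref{eq:MCF}, \eqref{eq:BC} in $Q_r=Q_r(x_0,t_0)$. Then
\begin{equation}\label{eq:main}
\log W(x_0,t_0)\le C\Big(1+\frac Mr\Big)^2,
\end{equation}
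where $C=C(n,b)$, and $M$ is either of the numbers $\sup_{Q_r}u-u(x_0,t_0)$ and $u(x_0,t_0)-\inf_{Q_r}u$.
\end{theorem}

The exponent $2$ cannot be lowered, even at interior points, by the examples in \cite{CM04}. The proof uses no divergence structure. We give it for the equations
\begin{equation}\label{eq:F}
u_t=W\big(F(\kappa)-c\big),
\end{equation}
where $\kappa=(\kappa_1,\dots,\kappa_n)$ are the principal curvatures and $c$ is a constant. Here $F$ is smooth, symmetric and homogeneous of degree one on an open symmetric cone $\Gamma$. With $F_i=\p F/\p\kappa_i$, we assume that for some $\delta>0$
\begin{equation}\label{eq:structure}
F_i>0,\qquad \cT:=\sum_iF_i\ge\delta,\qquad F_i\ge\delta\cT\ \text{ whenever }\kappa_i<0.
\end{equation}
It is well known that these conditions hold for $F=\sigma_k^{1/k}$ on the G{\aa}rding cone $\Gamma_k$, $1\le k\le n$.

\begin{theorem}[Gradient estimate for curvature equations]\label{Thm:gradient-F}
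Let $(\Om,\theta)$ have bounded geometry, let $r\le r_0$ and $|c|\le1/r$, and assume \eqref{eq:structure}. Let $u$ be a smooth solution of \eqref{eq:F}, \eqref{eq:BC} in $Q_r(x_0,t_0)$ with $\kappa\in\Gamma$. Then \eqref{eq:main} holds with $M=\sup_{Q_r}u-u(x_0,t_0)$ and $C=C(n,b,\delta)$.
\end{theorem}

For stationary graphs with $\sigma_k(\kappa)$ constant, this carries the interior estimate of Korevaar \cite{Ko87} up to a capillary boundary. Global estimates on bounded domains are due to Deng-Ma \cite{DM23}. For general $F$ we prove only this a priori estimate, and no existence result.

We now describe the method. Let $\nu$ be the upward unit normal, $d$ the distance to $\p\Om$, $\beta$ an extension of $\cos\theta$, and $\rho=\beta d$. The starting point is the scheme of \cite{WWZ25}, which has three ingredients.
\begin{itemize}
\item The gradient is measured by the capillary area element $v=W(1-\ip{D\rho}{\nu})$, whose conormal derivative contains no second derivatives of $u$.
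\item The cut-off is supported on a domain displaced into $\Om$, so that its own conormal derivative has a sign.
\item The cut-off is tilted by the height, which produces a good term in the interior.
\end{itemize}
The product of $v$ with a cut-off $f$ has the form $W(f+\ip{Y}{\nu})$, with $Y=-fD\rho$. Its evolution contains the second fundamental form paired with the symmetric part of $DY$. Absorbing this term costs $|\na f|^2/f$, which is as large as the good term. This is where restrictions on the angle or on the slope come from.

Our main observation is that $Y$ may be replaced by
\begin{equation}\label{eq:Y-intro}
Y=\rho\,Df-f\,D\rho .
\end{equation}
The two fields agree on the wall, so the cancellation at the boundary persists. But the symmetric part of $DY$ is now $\rho D^2f-fD^2\rho$, which contains no first derivatives of $f$. To leading order, $Y$ is an infinitesimal rigid motion along the wall. What remains carries a factor $d$, and we absorb it by adding to $f$ a second, displaced copy of the cut-off. The resulting auxiliary function is \eqref{eq:s} below.

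The ingredients above have a longer history. The function $v$ goes back to Ural'tseva \cite{Ur73} and Gerhardt \cite{Ge76}. Cut-offs depending on the height were introduced by Korevaar \cite{Ko86}, who also used deformations with a tangential component for the stationary capillary problem \cite{Ko88}. We have not met the field \eqref{eq:Y-intro} or the combination of two cut-offs elsewhere.

\medskip
\noindent{\it Organization.} Section \ref{Sec-2} collects the boundary and evolution identities. Section \ref{Sec-3} proves the gradient estimates. Section \ref{Sec-4} gives a local height estimate and Theorem \ref{Thm:existence}. Section \ref{Sec-5} proves Theorems \ref{Thm:expander} and \ref{Thm:Liouville}.

\section{Preliminaries}\label{Sec-2}

\subsection{Notations}
Points of $\R^{n+1}$ are written $X=(x,x_{n+1})$. Functions on $\overline\Om$ are extended to $\overline\Om\times\R$ independently of $x_{n+1}$. We write $D$ for the Euclidean derivative and $\na$ for the derivative along $\Sigma_t$, and we use operator norms. The upward normal is $\nu=(-Du,1)/W$, so $\ip{\nu}{e_{n+1}}=W^{-1}$. The second fundamental form is $h(\xi,\xi')=-\ip{D_\xi\nu}{\xi'}$, and its trace is ${\rm div}(Du/W)$. Thus \eqref{eq:MCF} is \eqref{eq:F} with $F=\sum_i\kappa_i$ and $c=0$.

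At a given point of $\Sigma_t$ we choose orthonormal principal directions $\tau_1,\dots,\tau_n$, so that $D_{\tau_i}\nu=-\kappa_i\tau_i$. For a function $g(X,t)$ we put $g_i=\ip{Dg}{\tau_i}$. The symbol $F_i$ keeps its meaning from \eqref{eq:structure}.

\subsection{Capillary graphs}

\begin{definition}\label{Def:geometry}
The pair $(\Om,\theta)$ has \emph{bounded geometry} if there are $r_0>0$ and $0\le b<1$ with the following property. The function $d={\rm dist}(\cdot,\p\Om)$ is smooth on the collar $\{x\in\overline\Om:d\le2r_0\}$, and $\cos\theta$ has a smooth extension $\beta$ to this collar, on which
\[
|\beta|\le b,\qquad |D^l\beta|\le r_0^{-l}\quad(l=1,2,3),\qquad |D^ld|\le r_0^{1-l}\quad(l=2,3).
\]
\end{definition}

Condition \eqref{eq:BC} says that $\ip{\nu}{N}=\beta$ on $\p\Sigma_t$. There we put
\[
\zeta=N-\beta\nu,\qquad |\zeta|^2=\ip{\zeta}{N}=1-\beta^2 .
\]
This vector is tangent to $\Sigma_t$, normal to $\p\Sigma_t$, and points into $\Sigma_t$. The next lemma is the boundary property of the capillary area element (cf. \cite{Ur73,Ge76,WWZ25}), in the form that we need.

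\begin{lemma}\label{Lem:boundary}
If $u$ satisfies \eqref{eq:BC}, then on $\p\Sigma_t$
\[
\big|(1-\beta^2)\na_\zeta\log W+\beta h(\zeta,\zeta)\big|\le\frac2{r_0}.
\]
\end{lemma}

\begin{proof}
Since $\ip{e_{n+1}}{\zeta}=-\beta/W$, the tangential part of $e_{n+1}$ is
\[
e_{n+1}-\frac\nu W=-\frac{\beta}{(1-\beta^2)W}\,\zeta+\xi,
\]
where $\xi$ is tangent to $\p\Sigma_t$. Since $\nu\perp\zeta$, this gives $|\xi-e_{n+1}|=W^{-1}(1-\beta^2)^{-1/2}$. Differentiating $\ip{\nu}{e_{n+1}}=W^{-1}$ along $\zeta$, we find
\[
(1-\beta^2)\na_\zeta\log W=-\beta h(\zeta,\zeta)+(1-\beta^2)W h(\zeta,\xi).
\]
Differentiating $\ip{\nu}{Dd}=\beta$ along $\xi$, we find $h(\zeta,\xi)=D^2d(\xi,\nu)-\ip{D\beta}{\xi}$. Here $\xi$ may be replaced by $\xi-e_{n+1}$, because $d$ and $\beta$ do not depend on $x_{n+1}$. Hence $|h(\zeta,\xi)|\le2r_0^{-1}|\xi-e_{n+1}|$, and the lemma follows.
\end{proof}

\subsection{Evolution equations}
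Let $u$ solve \eqref{eq:F}. Near an interior point we parametrize $\Sigma_t$ so that $\p_tX=(F-c)\nu$. Let $F^{ij}$ be the derivative of $F$ with respect to $h_{ij}$. In the principal frame it is diagonal, with entries $F_i$. Put
\[
\Box=\p_t-F^{ij}\na_i\na_j,\qquad \cA=\sum_iF_i\kappa_i^2 .
\]
Fix a point of $\Sigma_t$, with normal $\nu_0$. For functions $g(X,t)$ we define, at this point,
\[
\cL g=\sum_iF_i\,D^2g(\tau_i,\tau_i)+c\ip{Dg}{\nu_0}-\p_tg .
\]

\begin{lemma}\label{Lem:evolution}
At the chosen point, $\Box g=-\cL g$. Moreover, let $\eta(X,t)$ be a function and $Y(X,t)$ a vector field, both of class $C^2$, and put
\[
s=\eta+\ip Y\nu,\qquad S=\eta+\ip Y{\nu_0}.
\]
Then, at the chosen point,
\begin{align}
\na_{\tau_i}s&=S_i-\kappa_i\ip Y{\tau_i},\label{eq:ds}\\
(\Box-\cA)s&=-\cL S-\cA\eta+2\sum_iF_i\kappa_i\ip{D_{\tau_i}Y}{\tau_i}.\label{eq:boxs}
\end{align}
In particular $(\Box-\cA)W^{-1}=0$.
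\end{lemma}

\begin{proof}
By homogeneity, $F^{ij}\na_i\na_jX=F\nu$. So $\Box X=-c\nu$, and the chain rule gives $\Box g=-\cL g$. We have $\p_t\nu=-\na F$, and the Codazzi equations give $F^{ij}\na_i\na_j\nu=-\na F-\cA\nu$. Hence $\Box\nu=\cA\nu$. Now \eqref{eq:ds} and \eqref{eq:boxs} follow from the product rule and $D_{\tau_i}\nu=-\kappa_i\tau_i$. The last assertion is the case $\eta=0$, $Y=e_{n+1}$.
\end{proof}

\subsection{Two known results}
The following facts are used only in Sections \ref{Sec-4} and \ref{Sec-5}.

\begin{proposition}[Guan \cite{Gu96}]\label{Prop:Guan}
Let $\Om$ be bounded and smooth, let $\theta:\p\Om\to(0,\pi)$ be smooth, and let $g\in C^\infty(\overline\Om)$ satisfy \eqref{eq:BC}. Then there is a solution with initial value $g$.
\end{proposition}

When the gradient is bounded, \eqref{eq:MCF} is uniformly parabolic and \eqref{eq:BC} is uniformly oblique. The local H\"older gradient estimates and the Schauder estimates \cite[Chapters IV, XII, XIII]{Li96} then give the following.

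\begin{proposition}\label{Prop:regularity}
Let $u$ be a smooth solution of \eqref{eq:MCF}, \eqref{eq:BC} in $Q_r(x_0,t_0)$, with $|Du|\le K$ and $\osc u\le Kr$. Then each derivative of $u$ at $(x_0,t_0)$ is bounded in terms of its order, $K$, $r$ and $(\Om,\theta)$, locally uniformly in $x_0$. If $\Om=\R^n_+$ and $\theta$ is constant, then by scaling $|D^2u(x_0,t_0)|\le C(n,\theta,K)/r$.
\end{proposition}

\section{Gradient estimates}\label{Sec-3}

\subsection{Cut-off functions}\label{Sec-3-1}
We fix the constants
\[
\ep=\frac{1-b}3,\qquad \Lambda=\frac{100}{\ep^2},\qquad L=\Lambda+3 .
\]
By a translation and a parabolic rescaling we may assume that $x_0=0$ and $r=L$. Then $r_0\ge L$ and $|c|\le1$. We distinguish two cases.
\begin{itemize}
\item If $d(0)<2$, let $\cD=\overline\Om\cap\overline{B_L}$ and $\p'\cD=\overline\Om\cap\p B_L$. Then $d\le2+|x|\le2r_0$ in $\cD$.
\item If $d(0)\ge2$, let $\cD=\overline{B_2}$ and $\p'\cD=\p B_2$. In this case we \emph{replace $d$ and $\beta$ by zero} in all formulas below, and the arguments at points of $\p\Om$ are not needed.
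\end{itemize}
In both cases
\begin{equation}\label{eq:ball}
2-|x|^2+\Lambda d<L^2\ \text{ in }\cD,\qquad 2-|x|^2+\Lambda d<0\ \text{ on }\p'\cD,\qquad \Lambda|D^2d|\le1 .
\end{equation}

Now let $u$ be as in Theorem \ref{Thm:gradient-F}, with $t_0=0$ and $u(0,0)=0$. Thus $u\le M$ in $\cD\times[-L^2,0]$. Put $\lambda=(1+M)^{-1}$ and
\[
\varphi=1+\lambda x_{n+1}-|x|^2+t,\qquad \psi=\varphi+\Lambda d,\qquad \rho=\beta d,\qquad f(y)=\max\{y,0\}^m .
\]
The integer $m\ge5$ will be chosen at the end. We abbreviate $f=f(\varphi)$, $f'=f'(\varphi)$, and so on, and we always display the argument when it is $\psi$. We also write
\[
E=f'(\psi).
\]
The letter $C$ denotes positive constants depending only on $n,b,\delta$. \emph{They do not depend on $m$ or $M$.}

\begin{lemma}[Cut-off functions]\label{Lem:cutoff}
The following hold at points of the graph over $\cD\times[-L^2,0]$.
\begin{enumerate}
\item[($i$)] We have $\varphi\le2$, $\varphi\le\psi<L^2$ and $|D\psi|+|D^2\psi|\le C$. Moreover $\psi<0$ over $\p'\cD$ and at $t=-L^2$.
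\item[($ii$)] Where $\varphi>0$, we have $|D\varphi|\le3$, $d\le4$, $|D\rho|\le1-2\ep$ and $|D^2\rho|+|D^3\rho|\le C$.
\item[($iii$)] We have
\begin{gather*}
f\le f(\psi)\le \frac{L^2}mE,\qquad f'\le E,\\
\Lambda d\,f'\le f(\psi),\qquad \Lambda d\,f''\le E,\qquad \Lambda^2d^2f''\le2f(\psi).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\lambda u\le1$, we have $\varphi\le2-|x|^2+t$, and ($i$) follows from \eqref{eq:ball}. If $\varphi>0$ then $|x|^2<2$. Hence $|D\varphi|^2=4|x|^2+\lambda^2\le9$, $d\le4$, and $|D\rho|\le b+4/L\le1-2\ep$. This gives ($ii$). The first line of ($iii$) follows from ($i$). The second line follows from Taylor's formula at $\varphi$ with increment $\Lambda d$, because $f$ and its first three derivatives are non-negative.
\end{proof}

Our auxiliary function is
\begin{equation}\label{eq:s}
G=sW,\qquad s=\eta+\ip Y\nu,\qquad
\left\{
\begin{aligned}
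\eta&=(1-\ep)f+3d\,f'+\ep f(\psi),\\
Y&=\rho f'D\varphi-fD\rho .
\end{aligned}\right.
\end{equation}
At a point with normal $\nu_0$, the function $S=\eta+\ip Y{\nu_0}$ of Lemma \ref{Lem:evolution} is
\begin{equation}\label{eq:S}
S=\alpha f+\omega f'+\ep f(\psi),
\end{equation}
where
\[
\alpha=1-\ep-\ip{D\rho}{\nu_0},\qquad \omega=\gamma d,\qquad \gamma=3+\beta\ip{D\varphi}{\nu_0}.
\]
The functions $\alpha,\gamma,\omega$ depend only on $x$. Where $\varphi>0$, their derivatives up to second order are bounded by $C$, and
\[
\ep\le\alpha\le2,\qquad 0\le\gamma\le6 .
\]
Where $\varphi\le0$, all terms containing $f,f',f'',f'''$ vanish. Together with Lemma \ref{Lem:cutoff}, this gives
\begin{equation}\label{eq:sizes}
\ep f(\psi)\le s\le C^m,\qquad \eta\ge\ep f(\psi),\qquad |Y|\le2f(\psi),\qquad f'+\omega f''+|DS|\le CE,
\end{equation}
and $s=0$ wherever $\psi\le0$.

\subsection{The maximum principle argument}

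\begin{proof}[Proof of Theorem \ref{Thm:gradient-F}]
Let $G$ attain its maximum over $\cD\times[-L^2,0]$ at $z_0$. At $(0,0)$ we have $\psi\ge\varphi=1$, so
\begin{equation}\label{eq:origin}
G(z_0)\ge G(0,0)\ge\ep W(0,0)>0 .
\end{equation}
Hence $\psi>0$ and $E>0$ at $z_0$. By Lemma \ref{Lem:cutoff}($i$), $z_0$ lies neither over $\p'\cD$ nor at $t=-L^2$. All computations below take place at $z_0$.

\medskip
\noindent{\bf Step 1. The point $z_0$ does not lie over $\p\Om$.}

Suppose that it does. Then $d=\rho=0$, $D\rho=\beta N$ and $\psi=\varphi>0$. Therefore
\[
Y=-\beta fN,\qquad s=(1-\beta^2)f,\qquad D\eta=f'D\varphi+(3+\ep\Lambda)f'N .
\]
Also $f=\varphi f'/m\le f'$ and $|D^2\rho|\le3/L\le1$. The tangential part of $Y$ is $-\beta f\zeta$, so $\ip{Y}{D_\zeta\nu}=\beta fh(\zeta,\zeta)$. Thus
\[
\frac{\na_\zeta G}{W}=\ip{D\eta}\zeta+\ip{D_\zeta Y}\nu+f\Big(\beta h(\zeta,\zeta)+(1-\beta^2)\na_\zeta\log W\Big).
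\]
The last term is at least $-f'$, by Lemma \ref{Lem:boundary}. For the other two we have
\begin{align*}
\ip{D\eta}\zeta&\ge\big(\ep\Lambda(1-\beta^2)-3\big)f',\\
\ip{D_\zeta Y}\nu&=f'\big(\ip{D\rho}\zeta\ip{D\varphi}\nu-\ip{D\varphi}\zeta\ip{D\rho}\nu\big)-fD^2\rho(\zeta,\nu)\ge-7f'.
\end{align*}
Since $1-\beta^2\ge1-b=3\ep$, we obtain $\na_\zeta G\ge(3\ep^2\Lambda-11)f'W>0$. This is impossible at a maximum, because $\zeta$ points into $\Sigma_t$.

\medskip
\noindent{\bf Step 2. We derive a differential inequality at $z_0$.}

By Step 1, $\na G=0$ and $\Box G\ge0$. Since $s=GW^{-1}$ and $(\Box-\cA)W^{-1}=0$, it follows that
\begin{equation}\label{eq:max}
(\Box-\cA)s\ge0 .
\end{equation}
We compare the right-hand side of \eqref{eq:boxs} with the non-negative quantity
\[
\sP=\sum_iF_i\Big((f''+\omega f''')\varphi_i^2+f''(\psi)\psi_i^2\Big).
\]

\noindent{\bf Step 2.1. We bound $\cL S$ from below.}

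Since $\cT\ge\delta$ and $|c|\le1$, we have $|\cL\varphi|+|\cL\psi|\le C\cT$. The same bound holds for $\cL\alpha$ and $\cL\omega$ if $\varphi>0$. We apply $\cL$ to the three terms of \eqref{eq:S} and use Lemma \ref{Lem:cutoff}. The first and the third give
\begin{align*}
\cL(\alpha f)&\ge\ep f''\sum_iF_i\varphi_i^2-C\cT E,\\
\cL\big(\ep f(\psi)\big)&\ge\ep f''(\psi)\sum_iF_i\psi_i^2-C\cT E .
\end{align*}
For the second we use $\omega_i=\gamma d_i+d\gamma_i$ and $df''\le E$, and find
\begin{align*}
\cL(\omega f')&=\omega f'''\sum_iF_i\varphi_i^2+2f''\sum_iF_i\omega_i\varphi_i+\omega f''\cL\varphi+f'\cL\omega\\
&\ge\omega f'''\sum_iF_i\varphi_i^2-12f''\sum_iF_i|d_i||\varphi_i|-C\cT E .
\end{align*}
The two cut-offs together control $d_i$, since $\Lambda d_i=\psi_i-\varphi_i$. Thus
\[
12|d_i||\varphi_i|\le\frac{18}\Lambda(\varphi_i^2+\psi_i^2)\le\frac\ep4(\varphi_i^2+\psi_i^2).
\]
As $f''\le f''(\psi)$ and $\omega f'''\ge0$, adding up gives
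\begin{equation}\label{eq:LS}
\cL S\ge\frac{3\ep}4\sP-C\cT E .
\end{equation}

\noindent{\bf Step 2.2. We estimate the curvature terms.}

Here the form of $Y$ is used. The terms in which $\rho$ and $f$ are each differentiated once cancel, and
\[
\ip{D_{\tau_i}Y}{\tau_i}=\rho f''\varphi_i^2+\rho f'D^2\varphi(\tau_i,\tau_i)-fD^2\rho(\tau_i,\tau_i).
\]
By Lemma \ref{Lem:cutoff}, its absolute value is at most $df''\varphi_i^2+Cf(\psi)$. We complete the square in $\kappa_i$, and use $\eta\ge\ep f(\psi)$, $d^2f''\le2\Lambda^{-2}f(\psi)$ and $f''\varphi_i^2\le9f''$. This gives
\begin{align*}
-\eta\kappa_i^2+2\kappa_i\ip{D_{\tau_i}Y}{\tau_i}
&\le\frac{\big(df''\varphi_i^2+Cf(\psi)\big)^2}{\ep f(\psi)}\\
&\le\frac{36}{\ep\Lambda^2}f''\varphi_i^2+Cf(\psi)\le\frac\ep4f''\varphi_i^2+CE .
\end{align*}
Multiply by $F_i$ and sum over $i$. With \eqref{eq:boxs}, \eqref{eq:max} and \eqref{eq:LS} we obtain $0\le-\frac\ep2\sP+C\cT E$, that is,
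\begin{equation}\label{eq:P-upper}
\sP\le C\cT E .
\end{equation}

\medskip
\noindent{\bf Step 3. We bound $W(z_0)$.}

\medskip
{\bf Claim.} {\it There is $C_1=C_1(n,b,\delta)$ such that, if $W(z_0)\ge C_1/\lambda$ and $m\ge C_1/\lambda$, then
\begin{equation}\label{eq:P-lower}
\sP\ge C^{-1}m\lambda^2\,\cT E .
\end{equation}}

We have $\na_{\tau_i}W^{-1}=-\kappa_i\ip{e_{n+1}}{\tau_i}$. By \eqref{eq:ds}, the condition $\na G=0$ therefore reads
\begin{equation}\label{eq:first-order}
S_i=-G\kappa_iV_i,\qquad V_i:=\Big\langle e_{n+1}-\frac YG,\tau_i\Big\rangle .
\end{equation}
By \eqref{eq:sizes}, $|Y|/G\le2/(\ep W)$. Hence the vector $V=\sum_iV_i\tau_i$ satisfies $|V-e_{n+1}|\le3/(\ep W)$. By \eqref{eq:S},
\[
\ip{DS}{e_{n+1}}=\lambda(\alpha f'+\omega f''+\ep E)\ge\ep\lambda E .
\]
For $C_1$ large we deduce that $|V|\le2$ and
\[
\sum_iS_iV_i=\ip{DS}V\ge\ep\lambda E-\frac{CE}W\ge\frac{\ep\lambda E}2 .
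\]
Choose an index $i$ with $S_iV_i\ge\ep\lambda E/(2n)$. Then $\kappa_i<0$ by \eqref{eq:first-order}, and so
\begin{equation}\label{eq:index}
F_i\ge\delta\cT,\qquad |S_i|\ge\frac{\ep\lambda E}{4n}.
\end{equation}
On the other hand,
\[
S_i=(\alpha f'+\omega f'')\varphi_i+\ep E\psi_i+\frac{\gamma f'}{\Lambda}(\psi_i-\varphi_i)+\big(f\alpha_i+df'\gamma_i\big).
\]
The last bracket is bounded by $Cf(\psi)\le CE/m$. For $C_1$ large, this is at most half of the lower bound for $|S_i|$ in \eqref{eq:index}. Hence
\[
\lambda E\le C(f'+\omega f'')|\varphi_i|+CE|\psi_i| .
\]
Squaring, and using $f'+\omega f''\le CE$, we get
\[
\lambda^2E\le C\Big((f'+\omega f'')\varphi_i^2+f'(\psi)\psi_i^2\Big).
\]
For $y\le L^2$ we have $f''(y)\ge\frac m{2L^2}f'(y)$ and $f'''(y)\ge\frac m{2L^2}f''(y)$. So the $i$-th term of $\sP$ is at least $C^{-1}mF_i\lambda^2E$. With \eqref{eq:index}, this proves the {\bf Claim}.

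\medskip
Now take $m=\lceil C_2\lambda^{-2}\rceil$, where $C_2\ge\max\{5,C_1\}$ depends only on $n,b,\delta$ and is so large that \eqref{eq:P-lower} contradicts \eqref{eq:P-upper}. Then $W(z_0)<C_1/\lambda$. By \eqref{eq:origin} and \eqref{eq:sizes},
\[
\ep W(0,0)\le G(z_0)\le C^m\,C_1(1+M).
\]
Taking logarithms gives $\log W(0,0)\le C(1+M)^2$. Undoing the rescaling, we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:gradient}]
The function $F=\sum_i\kappa_i$ satisfies \eqref{eq:structure} on $\Gamma=\R^n$ with $\delta=1/n$. This gives the estimate for the first choice of $M$. For the second, apply it to $-u$, which solves \eqref{eq:MCF} with the angle $\pi-\theta$.
\end{proof}

\section{Long time existence}\label{Sec-4}

In this section $(\Om,\theta)$ has bounded geometry. The displaced ball used above is also a barrier, and it gives a local height estimate.

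\begin{lemma}[Height estimate]\label{Lem:height}
There is $c_0=c_0(n,b)>0$ with the following property. Let $x_0\in\overline\Om$, $r\le r_0$ and $0<t_2-t_1\le c_0r^2$, and put $\Om_r=\overline\Om\cap\overline{B_r(x_0)}$. Let $u$ be continuous on $\Om_r\times[t_1,t_2]$, and a smooth solution of \eqref{eq:MCF}, \eqref{eq:BC} there for $t>t_1$. Then
\[
\inf_{\Om_r}u(\cdot,t_1)-r\le u(x_0,t_2)\le\sup_{\Om_r}u(\cdot,t_1)+r .
\]
\end{lemma}

\begin{proof}
It suffices to prove the upper bound. We normalize as at the beginning of Subsection \ref{Sec-3-1}, with $t_1=0$. Put $K=\sup_{\Om_r}u(\cdot,0)$, $X_0=(0,K+L)$ and
\[
\Psi=1-|X-X_0|^2+\Lambda d-(3n+1)t .
\]
We claim that $\Psi\le0$ on the graph over $\cD\times[0,t_2]$. By \eqref{eq:ball}, $\Psi<0$ on the graph at $t=0$ and over $\p'\cD$. At interior points,
\[
\Box\Psi=-\cL\Psi\le2n+n-(3n+1)<0 .
\]
At a point of $\p\Sigma_t$ with $\Psi>0$ we have $|X-X_0|<1$, and so $\na_\zeta\Psi\ge\Lambda(1-b^2)-2>0$. Thus $\Psi$ has no positive maximum, as claimed.

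Take $c_0=(2(3n+1)L^2)^{-1}$. Then $\Psi(X_0,t)>0$ for $0\le t\le t_2$, so $u(0,t)\neq K+L$ for these $t$. By continuity, $u(0,t_2)<K+L$.
\end{proof}

\begin{proposition}[Compactness]\label{Prop:compactness}
Let $u_j$ be continuous on $(\overline\Om\cap B_j)\times[0,\infty)$, and a smooth solution of \eqref{eq:MCF}, \eqref{eq:BC} there for $t>0$. Suppose that $u_j(\cdot,0)\to u_0$ locally uniformly on $\overline\Om$. Then a subsequence converges in $C^\infty_{\rm loc}(\overline\Om\times(0,\infty))$ to a solution with initial value $u_0$.
\end{proposition}

\begin{proof}
Fix $R,T>0$ and an integer $J\ge T/(c_0r_0^2)$. Applying Lemma \ref{Lem:height} at most $J$ times with $r=r_0$, we get for large $j$
\[
\sup_{(\overline\Om\cap B_R)\times[0,T]}|u_j|\le\sup_{\overline\Om\cap B_{R+Jr_0}}|u_0|+1+Jr_0 .
\]
Theorem \ref{Thm:gradient}, with $r=\min\{r_0,\sqrt{t/2}\}$, now bounds $|Du_j|$ on each compact subset of $\overline\Om\times(0,\infty)$, uniformly for large $j$. Proposition \ref{Prop:regularity} bounds all higher derivatives there. So a subsequence converges smoothly to a function $u$ which solves \eqref{eq:MCF}, \eqref{eq:BC} for $t>0$. Passing to the limit in Lemma \ref{Lem:height}, we obtain
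\begin{equation}\label{eq:initial}
|u(x,t)-u_0(x)|\le\osc_{\overline\Om\cap\overline{B_r(x)}}u_0+r\qquad\text{for }r\le r_0,\ 0<t\le c_0r^2 .
\end{equation}
Hence $u$ extends continuously to $t=0$ with the value $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:existence}]
Choose bounded open sets $\Om_j$ with smooth boundary such that $\Om_j\cap B_j=\Om\cap B_j$. For example, intersect $\Om$ with a larger ball whose boundary is transversal to $\p\Om$, and round off the edges. Choose smooth functions $\theta_j:\p\Om_j\to(0,\pi)$ which equal $\theta$ in $B_j$. Choose $g_j\in C^\infty(\overline{\Om_j})$ with $|g_j-u_0|\le1/j$ in $\overline\Om\cap B_j$.

For $g_j$, condition \eqref{eq:BC} prescribes the normal derivative to be $-\cot\theta_j\sqrt{1+|D'g_j|^2}$, where $D'$ is the gradient along $\p\Om_j$. We can arrange this by adding a smooth function which vanishes on $\p\Om_j$, is supported in a thin collar, and is bounded by $1/j$.

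Proposition \ref{Prop:Guan}, applied on each component of $\Om_j$, gives a solution $u_j$ with initial value $g_j$. Its restriction to $\overline\Om\cap B_j$ satisfies the hypotheses of Proposition \ref{Prop:compactness}, and the theorem follows.
\end{proof}

\section{Liouville-type theorem and self-similar asymptotics}\label{Sec-5}

In this section $\Om=\R^n_+$ and $\theta$ is constant, so the previous estimates hold for every $r>0$.

\begin{proof}[Proof of Theorem \ref{Thm:Liouville}]
Fix $(x_0,t_0)$. By the growth assumption, one of the two choices of $M$ in Theorem \ref{Thm:gradient} satisfies $\limsup_{r\to\infty}M/r\le2C_0$. Letting $r\to\infty$ gives $|Du|\le K$ everywhere, with $K=K(n,\theta,C_0)$. Lemma \ref{Lem:height} then gives
\[
|u(x,t)-u(x,t')|\le(K+1)c_0^{-\frac12}|t-t'|^{\frac12}.
\]
So the oscillation of $u$ on $Q_r(x_0,t_0)$ is at most a fixed multiple of $r$. By Proposition \ref{Prop:regularity}, $|D^2u(x_0,t_0)|\le C/r$ for all $r>0$, with $C$ independent of $r$. Hence $D^2u\equiv0$, and then $u_t\equiv0$ by \eqref{eq:MCF}.
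\end{proof}

For Theorem \ref{Thm:expander} we need uniqueness for Lipschitz data, with no a priori condition on the solutions. For the corresponding statement without boundary, see \cite[Appendix E]{LS26}.

\begin{lemma}\label{Lem:unique}
If $k$ is Lipschitz on $\overline{\R^n_+}$, there is exactly one solution with initial value $k$.
\end{lemma}

\begin{proof}
Existence is contained in Theorem \ref{Thm:existence}. Here $C$ denotes constants depending on $n$, $\theta$ and the Lipschitz constant of $k$. Let $u$ be any solution with initial value $k$. Lemma \ref{Lem:height}, with $r=\sqrt{t/c_0}$, gives $|u(x,t)-k(x)|\le C\sqrt t$. Theorem \ref{Thm:gradient} and Proposition \ref{Prop:regularity}, with $r=\sqrt{t/2}$, then give
\[
|Du|\le C,\qquad |D^2u|\le Ct^{-\frac12}.
\]

Let $\tilde u$ be a second solution, with $\tilde W=\sqrt{1+|D\tilde u|^2}$, and put $w=u-\tilde u$. Then $|w|\le C\sqrt t$, and
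\[
w_t=a^{ij}D_{ij}w+\ip{p}{Dw}\ \text{ in }\R^n_+,\qquad \ip{q}{Dw}=0\ \text{ on }\p\R^n_+,
\]
where
\[
a^{ij}=\delta_{ij}-\frac{D_iuD_ju}{W^2},\qquad |p|\le Ct^{-\frac12},\qquad q=e_1+\cos\theta\,\frac{Du+D\tilde u}{W+\tilde W}.
\]
Note that $\ip q{e_1}\ge1-|\cos\theta|$ and $|q|\le2$. Consider
\[
g=\sqrt{1+|x|^2}+\frac{3e^{-x_1}}{1-|\cos\theta|}+A(t+\sqrt t).
\]
Then $\ip q{Dg}\le-1$ on $\p\R^n_+$. For a large constant $A$, we also have $g_t>a^{ij}D_{ij}g+\ip p{Dg}$.

Fix $\sigma,T>0$. On $\overline{\R^n_+}\times[0,T]$, the function $w-\sigma g$ is negative at $t=0$ and for large $|x|$. The strict differential inequality excludes a positive maximum with $x_1>0$. At a maximum with $x_1=0$ we would have $\ip{q}{D(w-\sigma g)}\le0$, whereas this quantity is at least $\sigma$. Hence $w\le\sigma g$. Letting $\sigma\to0$ gives $u\le\tilde u$, and by symmetry $u=\tilde u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:expander}]
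The limit $k$ is positively homogeneous of degree one. Let $U$ be the solution given by Lemma \ref{Lem:unique}. For each $R>0$, the function $R^{-1}U(Rx,R^2t)$ is a solution with the same initial value, so it equals $U$. This proves ($i$).

The functions $u^R(x,t)=R^{-1}u(Rx,R^2t)$ are solutions whose initial values converge locally uniformly to $k$. By Proposition \ref{Prop:compactness}, every sequence $R_j\to\infty$ has a subsequence along which $u^{R_j}$ converges smoothly to a solution with initial value $k$. By Lemma \ref{Lem:unique}, the limit is $U$. Hence $u^R(\cdot,1)\to U(\cdot,1)$ in $C^\infty_{\rm loc}(\overline{\R^n_+})$ as $R\to\infty$, which is ($ii$).
\end{proof}

\end{document}
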